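# REALIZING ABELIAN QUANTUM HALL FLUIDS BY CHIRAL LATTICES OF BOUNDED RELATIVE ANGULAR MOMENTUM

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study which bulk properties of an abelian quantum Hall fluid are compatible with a purely chiral edge whose electrons have relative angular momentum at most $\ell$. If the Hall fraction $\sigma\in(0,1]$ satisfies $\ell>1/\sigma+3$, all of them are. Every admissible system of quasi-particles, statistical phases and fractional charges is then realized by a chiral quantum Hall lattice with $L_{max}\le\ell$, which can be chosen indecomposable unless the bulk data force a splitting. The least dimension of a realization is determined up to an absolute constant factor, uniformly in the bulk data and in $\ell$. In particular, every rational number in $(1/4,1]$ is the Hall fraction of an indecomposable chiral lattice with $\ell_{max}\le7$ and logarithmic dimension.

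## 1 Introduction and Summary of Contents

In this paper, we extend the analysis of incompressible quantum Hall (QH) fluids by Fröhlich, Kerler, Studer and Thiran [1] beyond the *$L$-minimal* case. In their framework, a fluid with edge currents of one chirality is described by a *chiral QH lattice* (CQHL). Its stability is judged by two invariants: the dimension $N$, and the relative angular momentum $L_{max}$ of its electrons. They divide the interval of Hall fractions $\sigma$ into subwindows

$$\Sigma_p^+=\Big[\tfrac1{2p+1},\tfrac1{2p}\Big),\qquad \Sigma_p^-=\Big[\tfrac1{2p},\tfrac1{2p-1}\Big),\qquad p=1,2,\dots,$$

in which $L_{max}\ge2p+1$. For primitive lattices attaining this minimum, they prove a bijection theorem relating different values of $p$, and a uniqueness theorem in $\Sigma_p^+$.

The bound they regard as physical, however, is $L_{max}\le7$. For $p=1,2$, it admits lattices that are not $L$-minimal. These were classified in [2] in dimensions at most three. In Sect. 5 of [1], it is left open whether, outside $\Sigma_3^+$, a closed interval of Hall fractions can be expected to contain only finitely many of them.

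We ask which *bulk data* such lattices have, and in which dimensions. The bulk data are the Hall fraction and the group of quasi-particles, with their statistics and fractional charges. Let $\Delta$ be the order of this group, $g$ its least number of generators, and $\gamma=\sigma\Delta$. Our results hold for $0<\sigma\le1$.

(i) *Realization.* Let $c$ be the least even integer greater than $1/\sigma$. The bulk data of any QH lattice, chiral or not, are those of a CQHL with $L_{max}\le c+3$. This holds in every dimension $N\ge C\log(2\gamma)$ allowed by a necessary congruence modulo 8. The CQHL is indecomposable whenever the bulk data do not force a splitting. The bound $c+3$ is attained in each subwindow.

(ii) *Dimension.* For every odd $\ell$ with $R:=\ell-1/\sigma>3$, the least dimension of a CQHL with the given bulk data and $L_{max}\le\ell$ is of exact order

$$1+g+\frac{\log\gamma}{\log R}.$$

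Throughout, $C$ and the constants in $O(\cdot)$ are absolute. The value of $C$ may change from line to line.

We briefly recall earlier work. Wall [3] and Nikulin [4] realized finite quadratic forms by lattices. Belov and Moore [5] classified the associated spin Chern–Simons theories. Cano et al. [6] identified bulk phases with genera of lattices and showed that one bulk typically has many chiral edges. Explicit Gram matrices are given in [7], and positive-definite ones of least rank for indecomposable forms in [8]. The smallest topological orders at a given Hall fraction are studied in [9]. None of these works bounds the lengths of a basis independently of $\Delta$, as (i) does.

Several of our tools have precedents. The shift maps are those of [1]. Definite lattices are classically obtained as orthogonal complements in indefinite ones [10]. Complements whose short bases reflect additive relations appear in Greene's changemaker lattices [11]. A related problem, realizing rational numbers as resistances of small graphs, is solved by different methods in [12].

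Sect. 2 defines bulk data. Sect. 3 constructs lattices with short bases from addition chains. The main theorems are proved in Sect. 4, and their implications are discussed in Sect. 5.

## 2 QH Lattices and Their Bulk Data: Basic Concepts

A *QH lattice* $(\Gamma,Q)$ is a non-degenerate integral lattice of arbitrary signature, together with a primitive vector $Q\in\Gamma^*$ such that

$$Q(x):=\langle Q,x\rangle\equiv\langle x,x\rangle \bmod 2,\qquad x\in\Gamma .$$

It is a CQHL if $\Gamma$ is positive definite. We call $Q(x)$ the *charge* and $\langle x,x\rangle$ the *norm* of $x$. An *electron* is a lattice vector of charge 1, and a *root* is one of norm 2. The vectors of charge 0 form the neutral sublattice $\Gamma_0$.

The Hall fraction is $\sigma=\langle Q,Q\rangle$. We put $A=\Gamma^*/\Gamma$ and $\Delta=|A|$. For $\sigma>0$, the number $\gamma=\sigma\Delta$ is a positive integer, by Cramer's rule.

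For a CQHL, $L_{max}$ is the least $L$ such that $\Gamma$ has a basis of electrons of norm at most $L$. An indecomposable CQHL is primitive in the sense of [1], and its invariant $\ell_{max}$ equals $L_{max}$.

The function

$$\theta(v)=\tfrac12\big(\langle v,v\rangle-\langle Q,v\rangle\big)\bmod\mathbb Z,\qquad v\in\Gamma^*,$$

is well defined on $A$. It encodes statistics and charges, since modulo $\mathbb Z$

$$\theta(v+v')-\theta(v)-\theta(v')\equiv\langle v,v'\rangle,\qquad \theta(-v)-\theta(v)\equiv\langle Q,v\rangle,\qquad \theta(-Q)\equiv\sigma. \tag{2.1}$$

**Definition.** The *bulk data* of $(\Gamma,Q)$ are $(A,\theta,\sigma)$. Two QH lattices are *bulk equivalent* if their Hall fractions agree and their groups $A$ are related by an isomorphism preserving $\theta$.

The Gauss sum formula [13, 5],

$$\sum_{v\in A}e^{2\pi i\theta(v)}=\sqrt\Delta\;e^{\pi i(\operatorname{sign}\Gamma-\sigma)/4}, \tag{2.2}$$

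shows that bulk equivalent lattices have the same signature modulo 8.

For $c$ with $1+c\sigma\ne0$, let $\Gamma^{[c]}$ be the group $\Gamma$ with the same charge function and the metric $\langle x,y\rangle+c\,Q(x)Q(y)$. For even $c$, this is again a QH lattice; $c=2p$ gives the shift map $\mathcal S_p$ of [1]. The metric on $\Gamma_0$ is unchanged, norms of electrons increase by $c$, and

$$\sigma^{[c]}=\frac{\sigma}{1+c\sigma},\qquad \det\Gamma^{[c]}=(1+c\sigma)\det\Gamma. \tag{2.3}$$

**Lemma 1.** *Two QH lattices with equal Hall fractions are bulk equivalent if and only if their groups $\Gamma^*/\Gamma_0$ are related by an isomorphism preserving charges exactly and norms modulo 2. Even shifts preserve bulk equivalence.*

*Proof.* Since $Q(\Gamma)=\mathbb Z$, the map $v\mapsto(v+\Gamma,Q(v))$ identifies $\Gamma^*/\Gamma_0$ with the group of pairs $(a,q)\in A\times\mathbb Q$ satisfying $q\equiv\theta(-a)-\theta(a)$. The norm of $(a,q)$ is $2\theta(a)+q$ modulo 2. Conversely, norms modulo 2 determine the scalar product modulo 1, whose radical is $\Gamma/\Gamma_0$. We thus recover $A$ and $\theta$.

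Regard $\Gamma^*$ as $\operatorname{Hom}(\Gamma,\mathbb Z)$. A shift does not change the embedding of $\Gamma_0$ into this group. Inverting the shifted Gram matrix shows that an element of charge $q$ and norm $h$ acquires charge $q/(1+c\sigma)$ and norm $h-cq^2/(1+c\sigma)$. This proves the second claim. ∎

We call $(\Gamma,Q)$, with $\sigma>0$, *split* if $Q/\sigma\in\Gamma$. Equivalently, all charges in $\Gamma^*$ are integer multiples of $\sigma$. By Lemma 1, this is a property of the bulk data. In the split case, $1/\sigma$ is an odd integer and $\Gamma=\mathbb Z\,Q/\sigma\oplus\Gamma_0$ is a Laughlin lattice plus a neutral summand. Split bulk data therefore have no indecomposable realization in dimension $N>1$.

## 3 A Dictionary Between Addition Chains and QH Lattices

Let $u=\varepsilon_0,\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\mathbb Z^{r+1}$, where $r\geq0$.

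**Definition.** A *chain* is a finite list of vectors that begins with $u,u+\varepsilon_1,\dots,u+\varepsilon_r$, and in which every later member has the form $\pm p\pm p'\pm u$, with $p,p'$ earlier members, possibly equal. A *type* is a member taken up to sign. We represent each type $\tau$ by its first occurrence $p_\tau$.

All members of a chain have odd 0-th coordinate. We use chains to represent integral symmetric matrices $G=(G_{aa'})_{0\le a,a'\le r}$. Define the *size* of $G$ by

$$S=\sum_{G_{aa'}\ne0}\big(1+\log|G_{aa'}|\big).$$

**Chain Lemma.** *Let $G$ be negative definite, with $G_{a0}\equiv G_{aa}\bmod2$ for all $a$. There are a chain containing all $u+2\varepsilon_a$, multiplicities $k_\tau\ge10$, and vectors $s_0,\dots,s_r$, each of the form $4p-u$ with $p\ne\pm u$ in the chain, such that*

$$G=\sum_\tau k_\tau\,p_\tau p_\tau^T-\sum_{a=0}^rs_as_a^T. \tag{3.1}$$

*Moreover, for each integer $m\ge0$ there is $n_m\le m+C(S+\log(2+m))$ such that each of $n_m,n_m+8,\dots,n_m+8m$ can be obtained as the total multiplicity $n=\sum k_\tau$.*

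*Proof.* Write members as $u+d$. From $d$ and $d'$, one step produces $d\pm d'$. Put $\delta_0=2u$ and $\delta_a=\varepsilon_a$ for $a\ge1$, and note that $u+\delta_0=u+u+u$. By binary expansion of $\nu\neq0$, we can *reach* $u\pm\nu\delta_a$ in $O(1+\log|\nu|)$ steps, passing only through vectors $u+\nu'\delta_a$ with $|\nu'|\le|\nu|$.

Each vector appended to the chain receives ten copies, unless stated otherwise. Copies of vectors of the same type are counted together. A *current* entry is an entry of the right side of (3.1), formed with the vectors chosen so far. We begin with ten copies of $u$ and 31 copies of each $u+\varepsilon_a$.

*Step 1: off-diagonal entries.* For $1\le a<a'$ with $\nu=G_{aa'}\ne0$, reach $u\pm\nu\varepsilon_{a'}$. Append eleven copies of $u+\varepsilon_a+\nu\varepsilon_{a'}$ and ten of $u+\varepsilon_a-\nu\varepsilon_{a'}$. The $(a,a')$ entry becomes $\nu$. No other vector in the construction contributes to it.

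*Step 2: diagonal entries.* For $a\ge1$, let $D_a$ be the current $(a,a)$ entry, and let $J$ be least with $4^J\ge D_a+|G_{aa}|$. Append $u+2^j\varepsilon_a$ for $1\le j\le J$, and set $s_a=4(u+2^J\varepsilon_a)-u$. The $(a,a)$ entry is now too small by

$$X=G_{aa}+16\cdot4^J-D_a-10\sum_{j=1}^J4^j .$$

Since $16-1-40/3>0$, we have $0<X<16\cdot4^J$. Write $X=\sum_{j=0}^Jx_j4^j$ with $0\le x_j<16$, and add $x_j$ copies of $u+2^j\varepsilon_a$.

*Step 3: the border.* For $a\ge1$, let $B_a$ be the current $(a,0)$ entry. All 0-th coordinates are odd, so $B_a\equiv G_{aa}\equiv G_{a0}\bmod2$. Put $\nu=(G_{a0}-B_a)/2$. If $\nu\ne0$, reach $u\pm\nu\delta_0$. Then replace eleven copies of $u+\varepsilon_a$ by $u+\varepsilon_a+\nu\delta_0$, and ten more by $u+\varepsilon_a-\nu\delta_0$. This adds $2\nu$ to the $(a,0)$ entry and otherwise affects only the $(0,0)$ entry.

*Step 4: the corner.* Add $m$ spare copies of $3u$. Let $D_0$ be the current $(0,0)$ entry, and let $J\ge4$ be least with $4^J\ge|D_0|+|G_{00}|$. Append $(1+2^j)u$ for $1\le j\le J$, and set $s_0=4(1+2^J)u-u$. The remaining deficit is

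$$X=G_{00}+(3+2^{J+2})^2-D_0-10\sum_{j=1}^J(1+2^j)^2 .$$

It satisfies

$$0<\tfrac53\,4^J-16\cdot2^J-10J<X\le17(1+2^J)^2 .$$

Successive ratios of the weights $1,3^2,5^2,\dots,(1+2^J)^2$ are at most 9. The greedy expansion of $X$ in these weights therefore has digits at most 17. Adding the corresponding copies of $u,3u,5u,\dots$ establishes (3.1).

It remains to count. Let $S_a$ be the contribution of row $a$ to $S$. Step 1 uses $O(S)$ copies. Furthermore, $D_a\le C\sum_{G_{aa'}\ne0}(1+|G_{aa'}|)^3$, so $J=O(S_a)$ in Step 2. With this $J$, we have $|B_a|\le28\cdot4^J$, so Step 3 uses $O(S_a)$ copies for row $a$.

Before Step 4, there are thus $O(S)$ vectors, counted with multiplicity, and their coordinates are at most $e^{CS}$. Hence $J=O(S+\log(2+m))$ in Step 4. This bounds $n_m$. Finally, replacing a spare copy of $3u$ by nine copies of $u$ preserves (3.1) and raises $n$ by 8. ∎

**The lattice of a chain.** Let $U$ be the unimodular lattice with an orthogonal basis consisting of $k_\tau$ vectors $e$ of norm $1$ for each type $\tau$, and vectors $f_0,\dots,f_r$ of norm $-1$. We refer to these basis vectors as *coordinates*. Define

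$$\pi:U\to\mathbb Z^{r+1},\qquad \pi(e)=p_\tau\ \text{ for $e$ of type $\tau$},\qquad \pi(f_a)=s_a .$$

This map is onto. Write its components as $\pi_a=\langle w_a,\cdot\,\rangle$, with $w_a\in U$. Then $w_0,\dots,w_r$ span a primitive sublattice $\widehat T$, whose Gram matrix is $G$ by (3.1). Since $\widehat T$ is negative definite of rank $r+1$, the lattice $\ker\pi=\widehat T^\perp$ is positive definite of rank $n$.

Let $T$ be spanned by $w_1,\dots,w_r$, and put

$$Y_G=T^\perp=\pi^{-1}(\mathbb Zu),\qquad Q=\pi_0|_{Y_G}.$$

All coefficients of $w_0$ are odd, and a coordinate of type $u$ is an electron. Hence $(Y_G,Q)$ is a QH lattice of dimension $n+1$, with neutral sublattice $\ker\pi$.

**Proposition 1.** *$Y_G$ has a basis of electrons of norm at most 3.*

*Proof.* Distinguish one coordinate of each type, and let $e_0$ be the one of type $u$. To each coordinate other than the distinguished ones of the $r+1$ initial types, we attach a vector $y\in\ker\pi$.

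(a) To a non-distinguished coordinate $e$, attach $e-e'$, where $e'$ is the distinguished coordinate of the same type.

(b) To the distinguished coordinate $e$ of a later type $\pm p\pm p'\pm u$, attach the corresponding relation $y=\pm e\pm e'\pm e''-e_0$. Here $e',e''$ have the types of $p,p'$, and the four coordinates are chosen distinct.

(c) To $f_a$, where $s_a=4p-u$, attach $y=-f_a\pm(e^1+e^2+e^3+e^4)-e_0$, with four distinct coordinates of the type of $p$.

This system is triangular, with diagonal entries $\pm1$. Together with the $r+1$ omitted coordinates, it is a basis of $U$. The omitted coordinates map to a basis of $\mathbb Z^{r+1}$, so the vectors $y$ form a basis of $\ker\pi$.

Consequently, $e_0$ and the vectors $y+e_0$ form a basis of electrons of $Y_G$. Their norms are 1 or 3. ∎

The large multiplicities serve to exclude decompositions.

**Proposition 2.** *Let $c$ be even, and suppose that $\Gamma'=Y_G^{[c]}$ has Hall fraction $0<\sigma\le1$. Then $\Gamma'$ is a CQHL. It is indecomposable unless it is split.*

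*Proof.* The neutral sublattice is positive definite and $\langle Q,Q\rangle>0$, so $\Gamma'$ is a CQHL. Assume that it is not split.

We use the inequality $Q(x)^2\le\sigma\langle x,x\rangle$. A vector of norm 1 has odd charge, so it would force $\sigma=1$ and $x=\pm Q$, which is the split case. Thus there is no such vector. A root has even charge, so it is neutral. Scalar products of neutral vectors may be computed in $U$.

Suppose that $\Gamma'=\Gamma_1\oplus\Gamma_2$. Every root lies in one summand. The differences of coordinates of type $\tau$ form a connected root system, so their real span $V_\tau$ lies in the span of one summand. Let $V=\bigoplus V_\tau$, and write $x=x_V+x^\perp$ for the orthogonal decomposition of $x\in U$. A sum of $j$ distinct coordinates of type $\tau$ has a projection on $V_\tau$ of norm

$$j-j^2/k_\tau\ \ge\ 0.9,\ 1.6,\ 2.1,\ 2.4\qquad\text{for } j=1,2,3,4. \tag{3.2}$$

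In a vector of kind (b), coordinates of the same type carry the same sign. Otherwise two of the four terms would cancel under $\pi$, hence so would the other two, and the new type would be an earlier one. The numbers $j$ occurring in such a vector are therefore $(1,1,1,1)$, $(2,1,1)$ or $(3,1)$. For kind (c), they are $(4,1)$. It follows from (3.2) that

$$\langle y^\perp,y^\perp\rangle\le1\quad\text{for every basis vector $y$ of kind (a), (b) or (c).} \tag{3.3}$$

We claim that each of these vectors lies in one summand. If not, some $y$ of norm 4 is a sum of two roots, one in each summand. The projection of $y$ on each $V_\tau$ belongs entirely to one of the two roots. By (3.2), the numbers $j$ carried by one root add up to at most 2. Hence one of the roots, $\rho$, satisfies $\rho_V=z_V$ for some $z=\pm e\pm e'$, with $e,e'$ of *different* types. In particular, $\langle\rho^\perp,\rho^\perp\rangle\le1/5$.

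Let $y'$ be any of the basis vectors of $\ker\pi$. Then

$$\langle\rho-z,y'\rangle=\langle\rho^\perp,y'^\perp\rangle-\langle z^\perp,y'\rangle .$$

The first term is at most $1/\sqrt5$ in absolute value, by (3.3) and the Cauchy–Schwarz inequality in the span of $\ker\pi$. The second is at most $1/2$, since the coefficients of $z^\perp$ are at most $1/10$ in absolute value and $y'$ involves at most five coordinates $e$. The left side is an integer of absolute value less than 1, so it vanishes.

Thus $z-\rho$ lies in the negative-definite lattice $\widehat T$. It is non-zero, because $\pi(z)\ne0$ for different types. This gives

$$2=\langle z,z\rangle=\langle\rho,\rho\rangle+\langle z-\rho,z-\rho\rangle<2,$$

a contradiction. The claim follows.

Say that $V_u$ lies in the span of $\Gamma_1$. Every vector of kind (b) or (c) has a non-zero projection on $V_u$, so it lies in $\Gamma_1$. The same is then true of the root system of every type that it involves.

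Every type is involved in such a vector. This is clear for the later types. The type $u+\varepsilon_a$ is involved in the relation for the first other type with non-zero $a$-th coordinate, and such a type exists because the chain contains $u+2\varepsilon_a$.

Therefore $\ker\pi\subset\Gamma_1$. If $\Gamma_2\ne0$, it is spanned by a multiple of $Q$, and $\Gamma_1=\ker\pi$. Since $Q$ is primitive, $\Gamma_2$ is then generated by an electron, and $\Gamma'$ is split. Hence $\Gamma_2=0$. ∎

## 4 Realization and Dimension Theorems for Chiral QH Lattices

In this section, $(\Gamma,Q)$ is a QH lattice of arbitrary signature with $0<\sigma\le1$, and $c$ is the least even integer greater than $1/\sigma$. We first encode its bulk data in a matrix of small size. Two classical facts are needed.

- A non-degenerate symmetric bilinear form on a finite abelian $p$-group is an orthogonal sum of forms on groups with at most two generators. Each summand admits a homogeneous quadratic refinement [3].
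- A non-degenerate finite quadratic form is the discriminant form of an even positive-definite lattice of rank $r$, provided that $r$ is congruent modulo 8 to the signature of the form and exceeds the least number of generators of the group [4, Cor. 1.10.2].

**Lemma 2.** *There is a matrix $G$, satisfying the hypotheses of the Chain Lemma, with the following properties. It has $O(1+g)$ non-zero entries, and its size is $O(\log2\gamma)$. For every representation (3.1), the lattice $Y_G^{[c]}$ is bulk equivalent to $\Gamma$.*

*Proof.* Let $Y=\Gamma^{[-c]}$, with bulk data $(A_Y,\theta_Y,t)$. By (2.3) and the inequality $c\le1/\sigma+2$,

$$t=\frac{\sigma}{1-c\sigma}<0,\qquad |A_Y|=(c\sigma-1)\Delta\le2\gamma,\qquad |t|=\frac\gamma{|A_Y|}\le\gamma .$$

The Gram matrices of $Y$ and $\Gamma$ differ by a matrix of rank one. Reducing modulo each prime shows that $A_Y$ has at most $g+1$ generators.

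Decompose each primary part of $A_Y$ as above, and combine the $j$-th summands for the different primes. This writes $A_Y$ as an orthogonal sum of at most $g+1$ non-trivial groups $A_j$, each with at most two generators. The bilinear form on $A_j$ is that of an even positive-definite lattice of rank at most 10. In a Minkowski-reduced basis, its Gram matrix $P_j$ has entries of absolute value at most $C|A_j|$.

Put $P=\bigoplus P_j$, of order $r$, and identify $A_Y$ with $\mathbb Z^r/P\mathbb Z^r$. (If $A_Y=0$, then $r=0$.) The function $\theta_Y(v)-\frac12v^TP^{-1}v$ is additive modulo $\mathbb Z$. Hence there is $W\in2\mathbb Z^r$ with

$$\theta_Y(v)\equiv\tfrac12\big(v^TP^{-1}v-W^TP^{-1}v\big). \tag{4.1}$$

We may take the entries of $W$ in the $j$-th block to lie in $[0,2|A_j|)$. By (2.1), $W$ represents the class of the charge vector of $Y$, and $t\equiv W^TP^{-1}W\bmod\mathbb Z$. Define the integral matrix

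$$G=\begin{pmatrix}t-W^TP^{-1}W&W^T\\ W&-P\end{pmatrix}.$$

The Schur complement of $-P$ is $t<0$, so $G$ is negative definite. The parity condition holds because $P$ and $W$ are even. Each block contributes at most 120 non-zero entries. Since $\prod|A_j|\le2\gamma$ and $|G_{00}|\le C(2\gamma)^{11}$, the size is $O(\log2\gamma)$.

Now consider $Y_G=T^\perp$. Its charge vector is the projection of $w_0$, whose norm is the Schur complement $t$. Since $U$ is unimodular and $T$ is primitive, the projections identify $U/(T\oplus Y_G)$ both with $Y_G^*/Y_G$ and with $T^*/T=\mathbb Z^r/P\mathbb Z^r$.

Let $x\in U$ have projection $x'\in Y_G^*$, and put $v=(\pi_1(x),\dots,\pi_r(x))$. By (4.1),

$$0\equiv\tfrac12\big(\langle x,x\rangle-\langle w_0,x\rangle\big)\equiv\theta_{Y_G}(x')-\theta_Y(v)\pmod{\mathbb Z}.$$

So $Y_G$ is bulk equivalent to $Y$. Shifting by $c$ and applying Lemma 1 completes the proof. ∎

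**Realization Theorem.** *For every integer $N\ge C\log(2\gamma)$ with $N\equiv\operatorname{sign}\Gamma\bmod8$, there is an $N$-dimensional CQHL that is bulk equivalent to $(\Gamma,Q)$ and satisfies*

$$L_{max}\le c+3 .$$

*Unless $(\Gamma,Q)$ is split, it can be chosen indecomposable, so that $\ell_{max}\le c+3$.*

Before turning to the proof, we note that the congruence is necessary by (2.2), and that the split case is a true exception. We also indicate where the construction comes from. Take $r=0$, $s_0=3u$, $c=2$, and only $k=7,6,\dots,2$ copies of $u$. The neutral lattice is then the complement $E_k$ of $(3;1,\dots,1)$ in the Lorentzian lattice $\mathbb Z^{k,1}$, and $\sigma=2/3,3/5,\dots,7/13$. These are the data of the $E$-series of [1, 2]. Chains extend this example to arbitrary bulk data.

*Proof.* Take $G$ from Lemma 2, and apply the Chain Lemma with $m=\lceil N/8\rceil$. Each resulting lattice $Y_G^{[c]}$ is bulk equivalent to $\Gamma$. By Propositions 1 and 2, it is a CQHL with $L_{max}\le c+3$, and it is indecomposable unless it is split.

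The dimensions obtained are $n_m+1+8j$, for $0\le j\le m$. By (2.2), they are congruent to $N$ modulo 8. If the constant in the statement is large enough, then

$$n_m+1\le m+O\big(\log2\gamma+\log(2+m)\big)\le N\le n_m+1+8m .$$

Hence one of them equals $N$. ∎

The bound $c+3$ equals $2p+5$ on $\Sigma_p^+$, and $2p+3$ in the interior of $\Sigma_p^-$. Neither value can be lowered. The proof uses a reduction to root lattices that is familiar from spectral graph theory [14].

**Proposition 3.** *For every $p\ge1$, both $\Sigma_p^+$ and the interior of $\Sigma_p^-$ contain the Hall fraction of non-split bulk data all of whose chiral realizations have $L_{max}\ge c+3$.*

*Proof.* A positive-definite integral lattice generated by roots is a sum of lattices of types $A$, $D$, $E$ [10]. If its determinant is 7, it is $A_6\oplus E_8^k$. The norms in its dual are then

$$0,\ \tfrac67,\ \tfrac{10}7\ \text{ or }\ \tfrac{12}7\pmod 2. \tag{4.2}$$

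For $\Sigma_p^+$, let $B$ be $\mathbb Z^2$ with Gram matrix $\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$. Let $\Gamma$ consist of the pairs $(j,y)\in\mathbb Z\oplus B$ with $j\equiv y_1\bmod2$. Give $(j,y)$ the charge $j$ and the norm $(2p+1)j^2+\langle y,y\rangle$. Then $\sigma=1/(2p+1)$, and $\Gamma$ is not split.

Let $\Gamma'$ be a bulk equivalent CQHL, and let $B'$ be its projection orthogonal to $Q$. Since $1/\sigma$ is an odd integer, $B'$ is an even lattice. Its dual is the charge-zero part of $\Gamma'^*$. Apply Lemma 1 to the charge-zero parts and divide by the radicals. This shows that $B'$ and $B$ have isomorphic discriminant quadratic forms.

If $L_{max}(\Gamma')\le2p+3$, then $B'$ is generated by roots and has determinant 7. But $B^*$ contains a vector of norm $2/7$, which contradicts (4.2).

For $\Sigma_p^-$, take a basis of two electrons with Gram matrix

$$\begin{pmatrix}2p+1&2p-2\\2p-2&2p+3\end{pmatrix},\qquad\text{so that}\quad \frac1\sigma=2p-\frac18 .$$

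Suppose that a bulk equivalent CQHL $\Gamma'$ has $L_{max}\le2p+1$. Electrons have odd norm at least $1/\sigma$, so $\Gamma'$ has a basis of electrons of norm exactly $2p+1$. Then $\Gamma'^{[1-2p]}$ is generated by roots. By (2.3), it has determinant 7, and its charge vector has norm $8/7$. In particular, it is positive definite. This again contradicts (4.2). ∎

We now let the bound on $L_{max}$ vary.

**Dimension Theorem.** *Let $\ell$ be odd, with $R=\ell-1/\sigma>3$. The least dimension $N(\ell)$ of a CQHL that is bulk equivalent to $(\Gamma,Q)$ and has $L_{max}\le\ell$ satisfies*

$$\frac14\Big(1+g+\frac{\log\gamma}{\log R}\Big)\ \le\ N(\ell)\ \le\ C\Big(1+g+\frac{\log\gamma}{\log R}\Big).$$

*Proof.* Let $\Gamma'$ be such a CQHL, of dimension $N$. Its shift by $1-1/\sigma$ is positive definite and has determinant $\gamma$, by (2.3). It has a basis of norms at most $R+1$. Hadamard's inequality, used as in [1], gives

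$$\gamma\le(R+1)^N\le R^{2N}. \tag{4.3}$$

Together with $N\ge\max(1,g)$, this proves the lower bound.

For the upper bound, put $h=\ell-c$, so that $h\ge3$ and $h<R\le h+2$. If $h<577$, the Realization Theorem suffices. Otherwise, let $b=\lfloor\sqrt{h-1}/4\rfloor\ge6$. Then $R\le b^4$.

We repeat the construction in base $b$, allowing longer steps. After the initial members and $3u$, a member may be any vector

$$u+x(p-u)+x'(p'-u),\qquad |x|,|x'|\le b,$$

with $p,p'$ earlier members. The vectors $s_a$ are taken of the same form. We no longer require multiplicities of at least ten, and each listed copy receives its own coordinate in $U$.

To the coordinate $e$ of such a vector, attach the electron

$$e-xe'-x'e''+(x+x')e_0,$$

where $e',e''$ are coordinates of $p,p'$. Do the same for the coordinates $f_a$. Repeated copies correspond to $x=1$, $x'=0$, and to $3u$ we attach $e-2e_0$. As in Proposition 1, these electrons and $e_0$ form a basis of $Y_G$. Their norms are at most $1+16b^2\le h$.

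The proof of Lemma 2 applies unchanged. Hence $Y_G^{[c]}$ is a CQHL, bulk equivalent to $\Gamma$, with $L_{max}\le\ell$. It remains to obtain (3.1) with few vectors.

By Horner's rule, $u\pm\nu\delta_a$ is now reached in $O(1+\log_b|\nu|)$ steps. We keep the initial multiplicities and Steps 1 and 3, and replace the other two steps.

*Step 2′.* Let $J$ be least with $b^{2J}\ge D_a+|G_{aa}|$. Append one copy of $u+b^j\varepsilon_a$ for $1\le j\le J$, and set $s_a=u+b^{J+1}\varepsilon_a$. The deficit $X$ in the $(a,a)$ entry satisfies

$$(b^2-3)b^{2J}\le X<b^{2J+2}.$$

Expand $X$ in base $b^2$. By Lagrange's theorem, each digit is a sum of four squares $x^2$ with $|x|<b$. For each square in the $j$-th digit, append $u+xb^j\varepsilon_a$ once.

*Step 4′.* Let $J\ge0$ be least with $b^{2J}\ge|D_0|+|G_{00}|$. Append one copy of $u+b^j\delta_0$ for $0\le j\le J$, and set $s_0=u+b^{J+1}\delta_0$. The deficit in the corner satisfies

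$$8(J+1)\le(4b^2-11)b^{2J}\le X<8b^{2J+2}.$$

Write $X=8(J+1)+8X'+x_0$, with $0\le x_0<8$. Express each of the $J+1$ digits of $X'$ in base $b^2$ as a sum of four squares. For each square $x^2$ in the $j$-th digit, append both vectors $u\pm xb^j\delta_0$. Such a pair contributes $2+8x^2b^{2j}$. Adding $x_0$ copies of $u$ gives (3.1).

The count in the Chain Lemma goes through with logarithms to base $b$; now $|B_a|\le2b^{2J+2}$, with $J$ from Step 2′. By Lemma 2,

$$n\le C\sum_{G_{aa'}\ne0}\big(1+\log_b|G_{aa'}|\big)\le C\Big(1+g+\frac{\log2\gamma}{\log b}\Big).$$

Since $\log b\ge\frac14\log R$, the upper bound follows. ∎

## 5 Phenomenological Implications

We now compare these theorems with the picture drawn in [1], adopting the bound $\ell_{max}\le7$ used there.

• *Hall fractions.* Every reduced fraction $\sigma=n_H/d_H\in(0,1]$ belongs to a QH lattice with $g\le2$ and $\gamma\le4n_H^2$.

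For odd $d_H$, take the hierarchy lattice [15], associated with the continued fraction of $d_H/n_H$ whose first entry is odd and whose other entries are even. It has $\Delta=d_H$ and a cyclic group $A$. For even $d_H$, let $m$ be an odd integer nearest to $1/\sigma$, and put $k=mn_H-d_H$. Take the Gram matrix

$$\begin{pmatrix}m&2k\\2k&4n_Hk\end{pmatrix},$$

with basis vectors of charges 1 and 0. Here $0<|k|\le n_H$ and $\gamma=4n_H|k|$.

These lattices are split only at the Laughlin fractions, which have one-dimensional realizations. The Realization Theorem therefore gives the following result.

**Corollary.** *Every rational $\sigma\in(1/4,1]$ is the Hall fraction of an indecomposable CQHL with $\ell_{max}\le7$ and $N\le C\log(2n_H)$. If $\sigma>1/2$, one can achieve $\ell_{max}\le5$. If $d_H$ is odd, one can also achieve the least possible number of quasi-particles, $\Delta=d_H$.*

In particular, the finiteness property found in [1] for closed subintervals of $\Sigma_3^+$ fails in every subinterval of $(1/4,1]$. It fails even at each single rational point, since there are non-split bulk data at every such point, and they have indecomposable realizations in infinitely many dimensions. (At the Laughlin fractions, use the first example in Proposition 3, whose construction also works for $p=0$.)

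• *The stability principle.* Suppose that bounds $L_{max}\le\ell_*$ and $N\le N_*$ are imposed, and that $R=\ell_*-1/\sigma>3$. Since $n_H$ divides $\gamma$, inequality (4.3) and the Dimension Theorem show that $\sigma$ is

$$\text{excluded if }\ n_H>(R+1)^{N_*},\qquad\text{realized if }\ n_H\le R^{\,N_*/C-1}.$$

In this range, the size of the numerator decides which fractions occur, up to a constant factor in the exponent. This contrasts with the uniqueness theorem of [1], which selects one series of fractions in each $\Sigma_p^+$.

• *Chirality.* For $1/4<\sigma\le1$, every abelian fluid with counter-propagating edge modes shares its quasi-particles, statistics, charges and Hall fraction with a CQHL satisfying $L_{max}\le7$. These data alone cannot rule out such a chiral edge. The thermal Hall conductance, which measures the signature, carries further information. If the signature is itself at least $C\log(2\gamma)$, the Realization Theorem matches it as well.

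• *Concluding remarks.* We have not optimized the constant $C$, and our lattices have far more channels than are expected in present samples. The theorems describe what the lattice framework permits, and they make no statement about energetics. They determine the possible bulk data without enumerating the lattices that realize them. For large $\ell$, we have not shown that the order of magnitude in the Dimension Theorem is attained by indecomposable lattices. In the range $\ell-1/\sigma\le3$, our only result is Proposition 3.
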